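# One moment is enough: optimal $|t|^{-3/2}$ dispersive estimates for Schrödinger operators on the line

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $H=-d^2/dx^2+V$ have no zero-energy resonance. We prove the weighted $L^1\to L^\infty$ estimate with decay $|t|^{-3/2}$ assuming only $\int(1+|x|)|V|<\infty$. Goldberg required three moments of $V$, and the best later results require two. No weaker condition on the size of $V$ suffices. In the resonant case we obtain the same decay after subtracting a term of rank two (one moment) or rank one (two moments). We show that the two-moment condition is sharp, as is the known three-moment condition for Goldberg's resonant estimate.

## 1. Introduction

Let $V\in L^1(\mathbb R)$ be real, let $H=-d^2/dx^2+V$, and let $K_t(x,y)$ be the kernel of $e^{itH}P_{ac}$. Write
$$\langle x\rangle=1+|x|,\qquad \|f\|_{L^1_\sigma}=\|\langle x\rangle^\sigma f\|_1,\qquad \tau=-4\pi i t .$$
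Powers of $\tau$ use the principal branch.

Zero is a *resonance* if $Hf=0$ has a nonzero bounded solution. For $V\in L^1_1$ such a solution is unique up to a scalar and has nonzero limits $\ell_\pm$ at $\pm\infty$. We let $f_0$ be a real one with $\ell_+^2+\ell_-^2=2$, and put $P_0\psi=\langle\psi,f_0\rangle f_0$.

### Previous results

In the non-resonant case, consider the estimate
$$\|\langle x\rangle^{-1}e^{itH}P_{ac}\psi\|_\infty\le C|t|^{-3/2}\|\langle x\rangle\psi\|_1. \tag{1}$$
Schlag [S] proved it for $V\in L^1_4$, Goldberg [G] for $V\in L^1_3$, and Mizutani [M] for $V\in L^1_2$. Mizutani also gave asymptotic expansions. Egorova, Kopylova, Marchenko and Teschl [EKMT] gave another proof for $L^1_2$. To my knowledge this is the best known hypothesis. It is still the one used for the low-energy Klein–Gordon analogue in the 2026 paper [Ko].

In the resonant case, consider
$$\|\langle x\rangle^{-2}\big(e^{itH}P_{ac}-a(t)P_0\big)\psi\|_\infty\le C|t|^{-3/2}\|\langle x\rangle^2\psi\|_1. \tag{2}$$
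With $a(t)=\tau^{-1/2}$, this was proved by Goldberg [G] for $V\in L^1_4$ and by Egorova, Holzleitner and Teschl [EHT] for $V\in L^1_3$.

For $V\in L^1_1$, the known dispersive bound is $|K_t|\le C|t|^{-1/2}$ [GS, EKMT].

### New results

Let $f_\pm$ be the Jost solutions and $W$ their Wronskian (see §2). Put
$$\omega(x,y)=1+|x|+|y|+\max(xy,0)\le\langle x\rangle\langle y\rangle,\qquad \Lambda=\langle x\rangle+\langle y\rangle .$$

**Theorem 1.** *Let $V\in L^1_1$, and suppose zero is not a resonance.*

*(a) For all $x,y$ and $t\ne0$,*
$$|K_t(x,y)|\le C|t|^{-3/2}\,\omega(x,y).$$
*In particular, (1) holds.*

*(b) As $|t|\to\infty$, $\ \tau^{3/2}K_t(x,y)\to 4\pi W(0)^{-2}\sum_\pm f_\pm(x,0)f_\pm(y,0)$.*

*(c) If $V\in L^1_{1+s}$ with $s>0$, there are functions $c_j(x,y)=O(\omega\Lambda^{2j})$ such that*
$$\Big|\tau^{3/2}K_t(x,y)-\sum_{0\le j<s/2}c_j(x,y)\,t^{-j}\Big|\le C\,\omega\,\Lambda^s|t|^{-s/2}.$$

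We have $f_\pm(x,0)\to1$ as $x\to\pm\infty$, and $f_\pm(x,0)\sim-W(0)|x|$ as $x\to\mp\infty$. The limit in (b) therefore has modulus comparable to $\omega$ when $|x|$ and $|y|$ are large. So both the rate and the weight in (a) are optimal.

**Theorem 2.** *Let $V\in L^1_1$, and suppose zero is a resonance. Let $g_0$ be a real solution of $Hg_0=0$ with $f_0g_0'-f_0'g_0=1$.*

*(a) If $\psi,\varphi\in L^1_1$ and $\int\psi f_0=\int\varphi f_0=0$, then*
$$|\langle e^{itH}P_{ac}\psi,\varphi\rangle|\le C|t|^{-3/2}\|\psi\|_{L^1_1}\|\varphi\|_{L^1_1}.$$

*(b) There are scalar functions $a,b$ such that*
$$\big|K_t(x,y)-a(t)f_0(x)f_0(y)-b(t)\big(f_0(x)g_0(y)+g_0(x)f_0(y)\big)\big|\le C\Lambda^2|t|^{-3/2}.$$
*As $|t|\to\infty$, $a(t)=\tau^{-1/2}(1+o(1))$ and $b(t)=o(|t|^{-1})$.*

*(c) If $V\in L^1_{1+s}$ with $0<s\le2$, then as $|t|\to\infty$,*
$$a(t)=\tau^{-1/2}+O(|t|^{-(1+s)/2}),\qquad b(t)=O(|t|^{-1-\min(s,1)/2}).$$

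In particular, (2) holds for $V\in L^1_2$ with the coefficient $a(t)$ from (b). The case $s=2$ recovers the theorem of [EHT].

The next two theorems show that these moment conditions are sharp. Write $V=V^+-V^-$ for the decomposition into positive and negative parts.

**Theorem 3.** *(a) Let $V\in L^1$ and $V^+\in L^1_1$, and suppose $H$ has finitely many negative eigenvalues. The following are equivalent:*

- *(i) estimate (1) holds;*
- *(ii) $\langle e^{itH}P_{ac}\varphi,\varphi\rangle=O(|t|^{-3/2})$ for every $\varphi\in C_c^\infty$;*
- *(iii) $V\in L^1_1$ and zero is not a resonance.*

*(b) Let $0\le U\in L^1_{loc}$ with $U\notin L^1_1$. There is a real $V\in L^1$ with $|V|\le U$ and no zero resonance for which (ii), and hence (1), fails.*

**Theorem 4.** *Let $V\in L^1_1$ be resonant, vanish on $(-\infty,0]$, and have constant sign for large $x$. Consider the assertion*
$$\langle e^{itH}P_{ac}\psi,\varphi\rangle=a(t)\langle P_0\psi,\varphi\rangle+O(|t|^{-3/2})\quad(|t|\to\infty)\quad\text{for all }\psi,\varphi\in C_c^\infty. \tag{3}$$
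*It holds for some scalar function $a$ if and only if $V\in L^1_2$. It holds with $a=\tau^{-1/2}$ if and only if $V\in L^1_3$.*

Every one-signed $L^1_1$ tail occurs in Theorem 4. To see this, extend its zero-energy Jost solution from the far right to a positive $h\in W^{2,1}_{loc}$ that is constant on $(-\infty,0]$, and take $V=h''/h$.

### Method and credit

We use Jost solutions and Wiener's lemma, as in [GS, G, EKMT]. The proofs of (1) in [G, EKMT] place $\partial_k$ of the Jost functions in the Wiener algebra, which costs a second moment. However, the spectral density has the form $k^2F(k)$, and integration by parts requires only $F$ and $kF'$. The operator $k\partial_k$ commutes with dilations, and we show that controlling it costs no extra decay of $V$.

The exponent in Theorem 1 is suggested by the radial case of the three-dimensional Kato-class theorem of Beceanu and Goldberg [BG]. In the resonant case, comparing a regular solution with $f_0$ goes back to Klaus [Kl]. Time-dependent finite-rank corrections appear in three dimensions in [ES].

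## 2. Standard facts

The following facts can be found in [DT], [T, §9.7] and [EKMT, §§2–4]. Write $[f,g]=fg'-f'g$. On solutions, primes denote $x$-derivatives. Set
$$S_x(k)=\frac{\sin kx}{k},\qquad E_x(k)=\frac{e^{2ikx}-1}{2ik}.$$

For $V\in L^1$, the essential spectrum is $[0,\infty)$, and the spectrum in $(0,\infty)$ is purely absolutely continuous.

Now let $V\in L^1_1$. There are finitely many eigenvalues, all negative. For $\operatorname{Im}k\ge0$, the Jost solutions $f_\pm=e^{\pm ikx}m_\pm$ of $Hf=k^2f$ are obtained by iterating
$$m_+(x,k)=1+\int_x^\infty E_{z-x}(k)V(z)m_+(z,k)\,dz \tag{4}$$
and its mirror image.

Put $W=[f_-,f_+]$ and $T=2ik/W$. For real $k$ we have $W(-k)=\overline{W(k)}$ and $|W(k)|\ge2|k|$. Zero is a resonance exactly when $W(0)=0$. In that case $f_0=\ell_\pm f_\pm(\cdot,0)$, $f_0'\in L^1$, $xf_0'(x)\to0$ as $|x|\to\infty$, and $g_0'\in L^\infty$.

For $\operatorname{Re}\zeta>0$, the kernel of $e^{-\zeta H}P_{ac}$ is $J_\zeta[\rho(\cdot;x,y)]$, where
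$$J_\zeta[F]=\frac1{2\pi}\int_{\mathbb R}e^{-\zeta k^2}F(k)\,dk,\qquad \rho(k;x,y)=\frac12T(k)T(-k)\sum_\pm f_\pm(x,k)f_\pm(y,-k). \tag{5}$$
The density $\rho$ is symmetric in $x,y$, and equals $\operatorname{Re}\big(T(k)f_-(x,k)f_+(y,k)\big)$ for $x\le y$. By [EKMT, Lemma 2.3], it is the Fourier transform of a measure whose total variation is bounded uniformly in $x,y$. Lemma 6(a) below and dominated convergence then give
$$K_t(x,y)=I_t[\rho(\cdot;x,y)],\qquad I_t[F]:=\lim_{\varepsilon\downarrow0}J_{\varepsilon-it}[F].$$

## 3. A Wiener algebra with one dilation derivative

Fix $s\ge0$ and $L\ge1$, and put $w(p)=(1+|p|/L)^s$. Parts (a) and (b) of Theorems 1 and 2 need only $s=0$, in which case $w=1$ and $L$ plays no role.

Let $\mathcal M$ be the space of functions $F(k)=\int e^{ikp}\,d\mu_F(p)$ with
$$\|F\|_{\mathcal M}=\int w\,d|\mu_F|<\infty.$$
Let $\mathcal B$ consist of those $F\in\mathcal M\cap C^1(\mathbb R\setminus\{0\})$ for which $DF:=k\,\partial_kF$ extends to an element of $\mathcal M$. Its norm is
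$$\|F\|_{\mathcal B}=\|F\|_{\mathcal M}+\|DF\|_{\mathcal M}.$$

The weight $w$ is submultiplicative, $D$ obeys the Leibniz rule, and convergence in $\mathcal M$ implies uniform convergence. Hence both spaces are Banach algebras. Both are invariant under $k\mapsto-k$.

If $F\in\mathcal B$, then $DF(0)=0$, since otherwise $F$ would be unbounded near $0$. Thus $kF\in C^1(\mathbb R)$ and $\partial_k(kF)=F+DF$. In the sense of distributions,
$$\mu_{DF}=-\partial_p(p\,\mu_F). \tag{6}$$

As sets, the spaces do not depend on $L$. Writing $\mathcal B_1$ for the norm with $L=1$, we have
$$\|F\|_{\mathcal B}\le\|F\|_{\mathcal B_1}\le L^s\|F\|_{\mathcal B}, \tag{7}$$
and likewise for $\mathcal M$. In particular, a fixed element has norm bounded uniformly in $L$.

We will use the function
$$\nu(k)=\frac1{1-ik}=\int_0^\infty e^{ikp}e^{-p}\,dp.$$
Since $ik\nu=\nu-1$ and $D\nu=ik\nu^2$, both $\nu$ and $k\nu$ belong to $\mathcal B$.

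**Lemma 5.**

*(a) Let $X$ be $\mathcal M$ or $\mathcal B$. If $F(z,k)$ is jointly measurable and $\|F(z,\cdot)\|_X\le g(z)$ with $g\in L^1$, then $\|\int F(z,\cdot)\,dz\|_X\le\int g$.*

*(b) Let $g$ be supported in $[-R,R]$ and have total variation $A$ on $\mathbb R$. Then $\hat g(k)=\int e^{ikp}g(p)\,dp$ satisfies*
$$\|\hat g\|_{\mathcal B}\le3R\,w(R)A,\qquad \|k\hat g\|_{\mathcal M}\le w(R)A.$$
*In particular, $\|S_x\|_{\mathcal B}\le3|x|w(x)$ and $\|E_x\|_{\mathcal B}\le6|x|w(2x)$.*

*(c) If $F\in\mathcal B$ and $kF\in\mathcal M$, then*
$$\|e^{iky}F\|_{\mathcal B}\le w(y)\big(\|F\|_{\mathcal B}+|y|\,\|kF\|_{\mathcal M}\big).$$

*(d) If $F\in\mathcal B$ has no real zero and $k(F-c)\in\mathcal M$ for a constant $c\ne0$, then $1/F\in\mathcal B$.*

*Proof.* (a) By the Riesz representation theorem, a bounded continuous $F$ has $\|F\|_{\mathcal M}\le A$ if and only if $|\int F\phi|\le A\sup(|\hat\phi|/w)$ for all Schwartz $\phi$. Fubini's theorem now gives the claim for $\mathcal M$. For $\mathcal B$, differentiate under the integral at $k\ne0$, using $|\partial_kF(z,k)|\le g(z)/|k|$.

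(b) We have $|g|\le A/2$, so $\|g\|_1\le RA$. Integration by parts shows that the measures of $k\hat g$ and $D\hat g$ are $i\,dg$ and $-g\,dp-p\,dg$. This gives both bounds. For $x>0$, the functions $S_x$ and $E_x$ correspond to $g=\frac12\mathbf 1_{[-x,x]}$ and $g=\frac12\mathbf 1_{[0,2x]}$. The case $x<0$ is symmetric.

(c) Use $D(e^{iky}F)=e^{iky}(DF+iy\,kF)$.

(d) We have $F-c=\nu\cdot(1-ik)(F-c)\in\nu\mathcal M$. So $F-c$ is the Fourier transform of a function in $L^1(w\,dp)$. Wiener's lemma for polynomial weights [GRS] says that if $g\in L^1(w\,dp)$, $c\neq0$, and $c+\hat g$ has no real zero, then its reciprocal has the same form. Hence $1/F\in\mathcal M$, and $D(1/F)=-F^{-2}DF\in\mathcal M$. ∎

**Lemma 6.** *For $t\neq0$ the following limits exist and satisfy:*

*(a) if $F\in\mathcal M$, then $\ I_t[F]=\tau^{-1/2}\int e^{-ip^2/4t}\,d\mu_F(p)$;*

*(b) if $F\in\mathcal B$, then $\ I_t[k^2F]=2\pi\,\tau^{-3/2}\int e^{-ip^2/4t}\,d\mu_{F+DF}(p)$;*

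*(c) if $F\in\mathcal B$, then $\ |I_t[kF]|\le C|t|^{-1}\int\min(1,|p||t|^{-1/2})\,d|\mu_{DF}|(p)$.*

*Proof.* Let $G_\zeta(p)=(4\pi\zeta)^{-1/2}e^{-p^2/4\zeta}$. By Fubini, $J_\zeta[F]=\int G_\zeta\,d\mu_F$. Since $|G_\zeta|\le|4\pi\zeta|^{-1/2}$, dominated convergence gives (a).

Integration by parts gives $J_\zeta[k^2F]=(2\zeta)^{-1}J_\zeta[F+DF]$, and (b) follows from (a).

For (c), let $\Phi_\zeta(p)=\int_0^pG_\zeta=\frac12\operatorname{erf}\big(p/(2\sqrt\zeta)\big)$. The error function is bounded on the sector $|\arg z|\le\pi/4$. Hence $|\Phi_\zeta(p)|\le C\min(1,|p||\zeta|^{-1/2})$ for $\operatorname{Re}\zeta\ge0$, $\zeta\neq0$. For $\operatorname{Re}\zeta>0$,
$$J_\zeta[kF]=\frac{i}{2\zeta}\int p\,G_\zeta(p)\,d\mu_F=\frac i{2\zeta}\int\Phi_\zeta\,d\mu_{DF}.$$
The second equality follows by testing (6) against $\Phi_\zeta(p)\chi(p/R)$, where $\chi$ is a smooth cutoff, and letting $R\to\infty$. Now let $\zeta\to-it$. ∎

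## 4. Proof of Theorem 1

In §§4–5 we assume $V\in L^1_{1+s}$ with $s\ge0$. Implied constants never depend on $L,x,y,t$.

**Lemma 7.** *We have $\|m_\pm(x,\cdot)\|_{\mathcal B_1}\lesssim1$ for $\pm x\ge0$. Moreover,*
$$\nu f_\pm'(0,\cdot)\in\mathcal B,\qquad \nu W\in\mathcal B,\qquad W-2ik\in\mathcal M .$$

*Proof.* For $0\le x\le z$, Lemma 5(b) gives $\|E_{z-x}\|_{\mathcal B_1}\le C\langle z\rangle^{1+s}$. The $n$-th iterate of (4) is an integral over $x\le z_1\le\dots\le z_n$. By Lemma 5(a), its norm is at most $(C\|V\|_{L^1_{1+s}})^n/n!$. Summing proves the first claim for $m_+$.

Next,
$$2ik\,(m_+(0,k)-1)=\int_0^\infty(e^{2ikz}-1)Vm_+\,dz,\qquad m_+'(0,k)=-\int_0^\infty e^{2ikz}Vm_+\,dz.$$
Both functions belong to $\mathcal M$. By Lemma 5(c), $\|\nu e^{2ikz}\|_{\mathcal B_1}\lesssim\langle z\rangle^{1+s}$, so also $\nu m_+'(0,\cdot)\in\mathcal B$. The same statements hold for $m_-$. The remaining claims follow from the identities, at $x=0$,
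$$f'_\pm=\pm ikm_\pm+m_\pm',\qquad W=2ik\,m_+m_-+m_-m_+'-m_-'m_+ .\qquad ∎$$

**Lemma 8.** *Let $Y$ and $Y_0$ be continuous in $(x,k)$ and satisfy*
$$Y(x,k)=Y_0(x,k)+\int_0^xS_{x-z}(k)V(z)Y(z,k)\,dz. \tag{8}$$
*Let $n\in\{1,2\}$. If $\|Y_0(x,\cdot)\|_{\mathcal B}\lesssim\langle x\rangle^n$ for $|x|\le L$, then the same bound holds for $Y$. If $n=1$ and in addition $\|kY_0(x,\cdot)\|_{\mathcal M}\lesssim1$ for $|x|\le L$, then this bound also holds for $Y$.*

*Proof.* For $|x|\le L$ and $z$ between $0$ and $x$,
$$\|S_{x-z}\|_{\mathcal B}\,\langle z\rangle^n\le C|x|\langle z\rangle^n\le C\langle x\rangle^n\langle z\rangle.$$
By induction, the $j$-th iterate of (8) has norm at most a fixed constant times
$$\frac{\langle x\rangle^n}{j!}\Big|C\int_0^x\langle z\rangle|V(z)|\,dz\Big|^j .$$
Summing proves the first claim. For the second, multiply (8) by $k$. Then use $\|\sin k(x-z)\|_{\mathcal M}\le2^s$, $\|Y(z,\cdot)\|_{\mathcal M}\lesssim\langle z\rangle$ and $V\in L^1_1$. ∎

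**Proof of Theorem 1.** Since there is no resonance, $\nu W$ has no real zero. Also
$$k(\nu W+2)=k\nu\,(W-2ik+2)\in\mathcal M.$$
Lemma 5(d) gives $(\nu W)^{-1}\in\mathcal B$, and hence $1/W\in\mathcal B$.

The function $Y=\nu f_\pm$ satisfies (8) with
$$Y_0=m_\pm(0,k)\,\nu\cos kx+\nu f_\pm'(0,k)\,S_x .$$
By Lemma 5(b),(c) and Lemma 7, both hypotheses of Lemma 8 hold with $n=1$. Therefore $e_\pm:=f_\pm/W=(\nu W)^{-1}\nu f_\pm$ satisfies
$$\|e_\pm(x,\cdot)\|_{\mathcal B}\lesssim\langle x\rangle,\qquad\|k\,e_\pm(x,\cdot)\|_{\mathcal M}\lesssim1\qquad(|x|\le L). \tag{9}$$

Fix $x,y$ and take $L=\Lambda$. By (5),
$$\rho=k^2F,\qquad F(k)=2\sum_\pm e_\pm(x,k)\,e_\pm(y,-k).$$
We claim that $\|F\|_{\mathcal B}\lesssim\omega(x,y)$.

If $xy\ge0$, then $\omega=\langle x\rangle\langle y\rangle$ and the claim follows from (9). Otherwise, by symmetry, assume $x<0<y$. Write
$$e_+(x,k)\,e_+(y,-k)=\big(e^{-iky}e_+(x,k)\big)\cdot\frac{m_+(y,-k)}{W(-k)} .$$
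The first factor has norm $\lesssim\langle x\rangle+|y|$, by (9) and Lemma 5(c). The second has bounded norm, by Lemma 7. The term with $e_-$ is treated in the same way, using $e_-(x,k)=e^{-ikx}m_-(x,k)/W(k)$. This proves the claim.

Put $\mu=2\pi\mu_{F+DF}$. Lemma 6(b) gives
$$\tau^{3/2}K_t(x,y)=\int e^{-ip^2/4t}\,d\mu(p),\qquad \int\Big(1+\frac{|p|}{\Lambda}\Big)^s d|\mu|(p)\lesssim\omega(x,y).$$

Part (a) is now immediate. Part (b) follows by dominated convergence, since $\mu(\mathbb R)=2\pi F(0)$. For (c), set $c_j=\frac1{j!}\int(-ip^2/4)^j\,d\mu$ and use
$$\Big|e^{i\theta}-\sum_{0\le j<s/2}\frac{(i\theta)^j}{j!}\Big|\le C_s|\theta|^{s/2}\qquad(\theta\in\mathbb R).\qquad ∎$$

## 5. Proof of Theorem 2

After a translation we may assume $f_0(0)\ne0$. Adding a multiple of $f_0$ to $g_0$ changes $a$ by a multiple of $b$, which does not affect the assertions. So we may also assume $g_0(0)=0$.

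**Step 1: regular solutions.** Let $u(x,k)$ and $v(x,k)$ solve $HY=k^2Y$ with the same Cauchy data at $0$ as $f_0$ and $g_0$, respectively. They are entire in $k^2$, and $[u,v]=1$. Define $q,r,\tilde q$ by
$$u=f_0+kq,\qquad q=kr,\qquad v=g_0+k\tilde q .$$
By variation of constants, $v,q,r,\tilde q$ satisfy (8), with $Y_0$ equal respectively to
$$g_0'(0)S_x,\quad -\int_0^x\sin k(x-z)\,f_0(z)\,dz,\quad -\int_0^xS_{x-z}\,f_0(z)\,dz,\quad -\int_0^x\sin k(x-z)\,g_0(z)\,dz .$$

Substitute $p=x-z$ in the second and fourth expressions. They become Fourier transforms of functions supported in $[-|x|,|x|]$. These functions have total variation $O(1)$ and $O(\langle x\rangle)$ respectively, because $f_0'\in L^1$ and $g_0'\in L^\infty$. For $|x|\le L$, the third expression has $\mathcal B$-norm $O(x^2)$ by Lemma 5(a),(b). Lemmas 5(b) and 8 therefore give, for $|x|\le L$,
$$\|v\|_{\mathcal B}+\|q\|_{\mathcal B}\lesssim\langle x\rangle,\qquad \|kv\|_{\mathcal M}+\|kq\|_{\mathcal M}\lesssim1,\qquad \|r\|_{\mathcal B}+\|\tilde q\|_{\mathcal B}\lesssim\langle x\rangle^2. \tag{10}$$

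**Step 2: $T\in\mathcal B$.** For real $k\ne0$, write
$$f_\pm=\alpha_\pm u+k\beta_\pm v. \tag{11}$$
Then $\alpha_\pm=m_\pm(0,\cdot)/f_0(0)\in\mathcal B$, and $\alpha_\pm(0)=1/\ell_\pm$. Since $u$ and $u'$ are bounded in $x$,
$$k\beta_\pm=[u,f_\pm]=\lim_{x\to\pm\infty}[u,e^{\pm ikx}]=\pm ikf_0(0)-f_0'(0)-\int_0^{\pm\infty}e^{\pm ikz}Vu\,dz .$$
Using $f_0'(0)=-\int_0^{\pm\infty}Vf_0\,dz$, we obtain
$$\beta_\pm(k)=\pm if_0(0)-\int_0^{\pm\infty}V(z)\Big(\frac{e^{\pm ikz}-1}{k}\,f_0(z)+e^{\pm ikz}q(z,k)\Big)dz .$$

Take $L=\langle z\rangle$. By (10) and Lemma 5(b),(c), the expression in large parentheses has $\mathcal B$-norm $O(\langle z\rangle)$. By (7), its $\mathcal B_1$-norm is $O(\langle z\rangle^{1+s})$. Hence $\beta_\pm\in\mathcal B$. Since $q(z,0)=0$,
$$\beta_\pm(0)=\pm i\Big(f_0(0)-\int_0^{\pm\infty}zf_0''(z)\,dz\Big)=\pm i\ell_\pm .$$

It follows that
$$\frac1T=\frac{W}{2ik}=\frac{\alpha_-\beta_+-\alpha_+\beta_-}{2i}\in\mathcal B,\qquad \frac1{T(0)}=\frac{\ell_+^2+\ell_-^2}{2\ell_+\ell_-}=\frac1{\ell_+\ell_-}.$$
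We have $|1/T|\ge1$, and $k(1/T-1)=(W-2ik)/(2i)\in\mathcal M$ by Lemma 7. Thus $T\in\mathcal B$ by Lemma 5(d).

**Step 3: the spectral density.** Write $f\otimes g$ for $f(x)g(y)$. Inserting (11) into (5) gives
$$\rho=A_0\,u\otimes u+kA_1(u\otimes v+v\otimes u)+k^2A_2\,v\otimes v,$$
where $A_0,A_1,A_2\in\mathcal B$ do not depend on $x,y$. The two mixed coefficients agree because $\rho$ is symmetric and $u,v$ are linearly independent. Moreover,
$$A_0(0)=\tfrac12T(0)^2(\ell_+^{-2}+\ell_-^{-2})=1.$$

Substituting $u=f_0+kq$, we find
$$\rho=k^2F+f_0\otimes N+N\otimes f_0, \tag{12}$$
where
$$F=A_0\,q\otimes q+A_1(q\otimes v+v\otimes q)+A_2\,v\otimes v,$$
$$N=\tfrac12A_0f_0+A_0\,kq+A_1\,kv=\tfrac12A_0f_0+kA_1g_0+k^2(A_0r+A_1\tilde q).$$

**Step 4: conclusion.** Apply (10) with $s=0$. Then $\|F\|_{\mathcal B}\lesssim\langle x\rangle\langle y\rangle$, so Lemma 6(b) gives
$$|I_t[k^2F]|\lesssim|t|^{-3/2}\langle x\rangle\langle y\rangle.$$
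The first formula for $N$ shows that $I_t[N(x,\cdot)]$ is bounded in $x$. Hence the last two terms of (12) contribute nothing when paired with $\psi,\varphi\in L^1_1$ orthogonal to $f_0$. This proves (a).

Now put
$$a(t)=I_t[A_0],\qquad b(t)=I_t[kA_1].$$
By (10), $\|A_0r+A_1\tilde q\|_{\mathcal B}\lesssim\langle x\rangle^2$. The second formula for $N$, together with (12) and Lemma 6(b), gives the kernel estimate in (b).

Finally, Lemma 6(a),(c) and $A_0(0)=1$ give
$$|\tau^{1/2}a(t)-1|\lesssim\int\min\Big(1,\frac{p^2}{|t|}\Big)d|\mu_{A_0}|,\qquad |t\,b(t)|\lesssim\int\min\Big(1,\frac{|p|}{|t|^{1/2}}\Big)d|\mu_{DA_1}| .$$
Both integrals tend to $0$ as $|t|\to\infty$, which completes (b). If $V\in L^1_{1+s}$, both measures have a finite moment of order $s$, which proves (c). ∎

## 6. Sharpness

**Lemma 9.** *Let $\sigma$ be a finite complex measure on $[0,\infty)$ with $\int e^{it\lambda}d\sigma(\lambda)=O(|t|^{-3/2})$ as $|t|\to\infty$. Then, as $\kappa\downarrow0$,*
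$$\int\frac{d|\sigma|(\lambda)}{(\lambda+\kappa^2)^2}=O(\kappa^{-1}),\qquad\int\frac{d\sigma(\lambda)}{\lambda+\kappa^2}=\mathrm{const}+O(\kappa).$$

*Proof.* By Fourier inversion, $\sigma$ has a continuous density on $\mathbb R$, which must vanish for $\lambda\le0$. Subtracting its value at $0$, we see that for $\lambda>0$ its modulus is at most
$$C\int\min(1,|t|\lambda)\,|t|^{-3/2}\,dt=C'\sqrt\lambda.$$
Both claims follow by scaling. For the second, use $\frac1\lambda-\frac1{\lambda+\kappa^2}=\frac{\kappa^2}{\lambda(\lambda+\kappa^2)}$. ∎

### Proof of Theorem 3(a)

Theorem 1 gives (iii)⇒(i), and (i)⇒(ii) is clear. Assume (ii). If $V\in L^1_1$, Theorem 2(b) excludes a resonance. So, after a reflection if necessary, it suffices to derive a contradiction from
$$\int_0^\infty xV^-(x)\,dx=\infty.$$

**Step 1: positivity.** There is $x_0\ge1$ such that the quadratic form of $H$ is nonnegative on $H_0^1(x_0-1,\infty)$. Otherwise there would be infinitely many disjointly supported functions of negative energy, and hence infinitely many negative eigenvalues.

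Let $0\le\kappa\le1$, and let $u_\kappa\not\equiv0$ be a real solution of $Hu=-\kappa^2u$ that lies in $H^1$ near $+\infty$. Such a solution exists for $\kappa>0$.

Suppose $u_\kappa(z_0)=0$ for some $z_0>x_0-1$. Then $u_\kappa\mathbf 1_{(z_0,\infty)}$ has energy $\le0$, so it is a null vector of the nonnegative form. It therefore solves $Hu=0$ on $(x_0-1,\infty)$ while vanishing on an interval, which is impossible. So we may normalize by
$$u_\kappa>0\ \text{ on }(x_0-1,\infty),\qquad u_\kappa(x_0)^2+u_\kappa'(x_0)^2=1.$$

Let $h_\kappa$ be the right Jost solution for the potential $V^+$ at $k=i\kappa$. By (4), for $x\ge0$,
$$1\le e^{\kappa x}h_\kappa(x)\le M,\qquad|h_\kappa'(x)|\le M,$$
with $M$ independent of $\kappa$.

Put $\xi=u_\kappa/h_\kappa$ and $Z=[h_\kappa,u_\kappa]=h_\kappa^2\xi'$. Then $Z'=-V^-h_\kappa u_\kappa\le0$ on $(x_0-1,\infty)$, and $Z$ is square integrable near $+\infty$. Hence
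$$Z(x)=\int_x^\infty V^-h_\kappa^2\,\xi\,dz\ge0, \tag{13}$$
so $\xi$ is nondecreasing there. For $\kappa=0$ this is incompatible with square integrability of $u_0$. Thus zero is not an eigenvalue of $H$.

**Step 2: growth.** Let $\kappa>0$ be small. Since $Z$ is nonincreasing,
$$\xi(x_0)\ge\int_{x_0-1}^{x_0}Zh_\kappa^{-2}\,dx\ge M^{-2}Z(x_0).$$
So $0\le\xi'(x_0)\le C\xi(x_0)$. The normalization then forces $\xi(x_0)\ge c>0$, uniformly in $\kappa$.

By (13) and the monotonicity of $\xi$,
$$\frac{\xi'(x)}{\xi(x)}\ge(eM)^{-2}\int_x^{1/\kappa}V^-\,dz\qquad(x_0\le x\le1/\kappa).$$
Integrating gives
$$\xi(1/\kappa)\ge c\exp\Big((eM)^{-2}\int_{x_0}^{1/\kappa}(z-x_0)V^-(z)\,dz\Big)\to\infty\qquad(\kappa\downarrow0).$$
Consequently,
$$\kappa\int_{x_0}^\infty u_\kappa^2\,dx\ge\xi(1/\kappa)^2\,\kappa\int_{1/\kappa}^\infty e^{-2\kappa x}\,dx\to\infty. \tag{14}$$

**Step 3: contradiction.** Let $\tilde u_\kappa$ be a real solution decaying at $-\infty$, with Cauchy data of length one at $x_0$. Along a sequence $\kappa\downarrow0$, it converges locally uniformly to a solution $\tilde u_0\not\equiv0$. Choose a real $\varphi\in C_c^\infty(-\infty,x_0)$ with $\int\tilde u_0\varphi\ne0$.

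For small $\kappa$ and $x\ge x_0$,
$$(H+\kappa^2)^{-1}\varphi(x)=\frac{u_\kappa(x)}{[u_\kappa,\tilde u_\kappa]}\int\tilde u_\kappa\varphi,\qquad |[u_\kappa,\tilde u_\kappa]|\le1 .$$
By (14), $\kappa\|(H+\kappa^2)^{-1}\varphi\|_2^2\to\infty$ along the sequence.

On the other hand, the spectral measure of $\varphi$ consists of finitely many negative atoms and its absolutely continuous part. By (ii) and Lemma 9, $\kappa\|(H+\kappa^2)^{-1}\varphi\|_2^2=O(1)$. This is a contradiction. ∎

### Proof of Theorem 3(b)

We may assume $\int_1^\infty xU\,dx=\infty$. Put $V=0$ on $(-\infty,1)$. On $\Delta_j=[2^j,2^{j+1})$, $j\ge0$, put $V=-\theta_jU$, where $\theta_j\in[0,1]$ is chosen so that
$$\int_{\Delta_j}x|V|\,dx=\min\Big(\int_{\Delta_j}xU\,dx,\ \frac1{16}\Big).$$
Then $\int x|V|\,dx=\infty$. Also $\int_x^\infty|V|\le1/(4x)$ for $x>0$, which is Hille's non-oscillation condition.

For $\varphi\in H^1$ with $\varphi(0)=0$, Fubini's theorem and Hardy's inequality give
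$$\int|V||\varphi|^2\le\frac12\int_0^\infty\frac{|\varphi||\varphi'|}{x}\,dx\le\int|\varphi'|^2 .$$
So $H$ has at most one negative eigenvalue, and (ii) fails by part (a).

It remains to exclude a bounded real solution $f\not\equiv0$ of $Hf=0$. The null-vector argument of Step 1, applied between two zeros, shows that $f$ has at most one zero in $(0,\infty)$. So we may assume $f$ is eventually positive. It is then eventually concave and nondecreasing, and $f'\to0$. For large $x$,
$$f'(x)=\int_x^\infty|V|f\ge c\int_x^\infty|V|.$$
The right side is not integrable at infinity, which contradicts the boundedness of $f$. ∎

### Proof of Theorem 4

The "if" statements follow from Theorem 2. For the converses, let $n=1$ when (3) is assumed for some $a$, and $n=2$ when it is assumed with $a=\tau^{-1/2}$. We must show $V\in L^1_{n+1}$.

Call a function of $\kappa$ *$n$-regular* if it equals a polynomial plus $O(\kappa^n)$ as $\kappa\downarrow0$. Put $h=f_+(\cdot,0)$ and, for $\kappa>0$, $f_\kappa=f_+(\cdot,i\kappa)$. By the resonance assumption, $h$ is a nonzero constant on $(-\infty,0]$.

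**Step 1: the reflection coefficient is $n$-regular.** For small $\kappa>0$, the number $-\kappa^2$ is not an eigenvalue. So on $(-\infty,0]$, the solution $f_\kappa$ is a multiple of $e^{-\kappa x}+R(\kappa)e^{\kappa x}$. For real $\psi,\varphi\in C_c^\infty(-\infty,0)$,
$$2\kappa\langle(H+\kappa^2)^{-1}\psi,\varphi\rangle=\iint e^{-\kappa|x-y|}\psi(x)\varphi(y)\,dx\,dy+R(\kappa)\int e^{\kappa x}\psi\,dx\int e^{\kappa y}\varphi\,dy. \tag{15}$$
The eigenvalues contribute to the resolvent a term analytic at $\kappa=0$.

If $n=1$, choose $\int\psi=0$ and $\int x\psi=\int\varphi=1$. Then $P_0\psi=0$. By (3) and Lemma 9, the left side of (15) is $c\kappa+O(\kappa^2)$. The double integral is analytic and vanishes at $0$. The coefficient of $R$ is $\kappa+O(\kappa^2)$. Hence $R$ is $1$-regular.

If $n=2$, choose $\psi=\varphi$ with $\int\psi=1$. From the absolutely continuous spectral measure of $\psi$, subtract
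$$\ell_-^2(2\pi)^{-1}\lambda^{-1/2}e^{-\lambda}\,d\lambda\qquad(\lambda>0).$$
The Fourier transform of this measure is $\ell_-^2(4\pi(1-it))^{-1/2}=\ell_-^2\tau^{-1/2}+O(|t|^{-3/2})$. Its integral against $(\lambda+\kappa^2)^{-1}$ is $\ell_-^2e^{\kappa^2}\operatorname{erfc}(\kappa)/(2\kappa)$. By (3), Lemma 9 applies to the difference. So the left side of (15) is $2$-regular, and therefore so is $R$.

**Step 2: transfer to the tail.** Choose $x_0>0$ so that, on $[x_0,\infty)$, $V$ has constant sign and $\frac12\le m_+(x,i\kappa)\le2$ for all $\kappa\ge0$. Since $[f_\kappa,h]'=-\kappa^2f_\kappa h$, we may define, for $x\ge x_0$,
$$\gamma(x,\kappa):=\frac{h\,[f_\kappa,h]}{\kappa f_\kappa}=\kappa\,\frac{h(x)}{f_\kappa(x)}\int_x^\infty hf_\kappa\,dz .$$
Then $\frac1{16}\le\gamma\le16$, and $\gamma\to1$ as $x\to\infty$.

Let $u_\kappa,v_\kappa$ now denote the solutions of $Hu=-\kappa^2u$ with Cauchy data $(1,0)$ and $(0,1)$ at $0$. They are entire in $\kappa^2$, and $u_0$ is a multiple of $h$. We have
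$$\gamma(x_0,\kappa)=h\,\frac{(1+R)\kappa^{-1}[u_\kappa,h]-(1-R)[v_\kappa,h]}{(1+R)u_\kappa-\kappa(1-R)v_\kappa}\bigg|_{x=x_0}.$$
Here $\kappa^{-1}[u_\kappa,h]$ is entire and vanishes at $\kappa=0$, while $[v_0,h]\ne0$ and $u_0(x_0)\neq0$.

If $R(0+)=-1$, then $\gamma(x_0,\kappa)$ would be unbounded, which is impossible. So the denominator has a nonzero limit, and $\gamma(x_0,\cdot)$ is $n$-regular.

**Step 3: recovering the moments.** Differentiating in $x$ gives the Riccati equation
$$\gamma'=\kappa(\gamma-h^2)(1+\gamma h^{-2}).$$
Regard it as a linear equation for $\gamma-h^2$, which vanishes at $+\infty$. Solving it, and using $h(+\infty)=1$, gives
$$\gamma(x,\kappa)-1=\int_x^\infty(h^2)'(z)\big(e^{-\kappa\theta_\kappa(x,z)}-1\big)dz,\qquad\theta_\kappa(x,z)=\int_x^z(1+\gamma h^{-2}). \tag{16}$$
Here $z-x\le\theta_\kappa\le65(z-x)$. The function $(h^2)'(z)=-2h(z)\int_z^\infty Vh$ has constant sign. Its modulus is comparable to $\eta(z)=\int_z^\infty|V|$, which is integrable on $[x_0,\infty)$.

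By dominated convergence, $\gamma(x_0,0+)=1$. By Step 2, $\gamma(x_0,\kappa)-1=O(\kappa)$. Divide (16) by $\kappa$ and apply Fatou's lemma to get
$$\int_{x_0}^\infty(z-x_0)\,\eta(z)\,dz<\infty .$$
This says $V\in L^1_2$, and settles the case $n=1$.

Let $n=2$. Since $V\in L^1_2$, formula (16) gives $\gamma=1+O(\kappa)$ uniformly for $x\ge x_0$. Hence, writing $\theta_\kappa=\theta_\kappa(x_0,z)$,
$$\theta_\kappa=\int_{x_0}^z(1+h^{-2})+O\big(\kappa(z-x_0)\big).$$
Combining this with (16) and the $2$-regularity of $\gamma(x_0,\cdot)$, we get, for some constant $c$,
$$\int_{x_0}^\infty(h^2)'\,\big(e^{-\kappa\theta_\kappa}-1+\kappa\theta_\kappa\big)\,dz=c\kappa+O(\kappa^2).$$
The left side is $o(\kappa)$ by dominated convergence, so $c=0$. The integrand has constant sign. Dividing by $\kappa^2$ and applying Fatou's lemma gives
$$\int_{x_0}^\infty(z-x_0)^2\,\eta(z)\,dz<\infty,$$
that is, $V\in L^1_3$. ∎
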